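# Gradings on the periplectic Lie superalgebra by elementary linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dos Santos, Hornhardt and Kochetov classified the abelian group gradings on the simple Lie superalgebra $P(n)$, $n\ge2$: all $G$-gradings up to isomorphism, and all fine gradings up to equivalence. We give a short proof of the full classification. It uses no structure theory of graded algebras and no earlier classification of gradings. The main step is a normal form for matrices that pairwise commute or anticommute. An independent appendix proves the companion classification for the matrix superalgebras $M(m,n)$.

## 1. The theorem

The field $F$ is algebraically closed and, except in the appendix, has characteristic $0$. Grading groups are arbitrary abelian groups, written multiplicatively. Each component of a grading on a superalgebra is required to be the sum of its even and odd parts.

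Two gradings are *equivalent* if an automorphism maps the components of one onto those of the other. Two $G$-gradings are *isomorphic* if this can be done preserving degrees. A grading is *fine* if it has no proper refinement.

A homomorphism $U\to G$, applied to the degrees of a $U$-grading $\Gamma$, *induces* a $G$-grading. The group $U$ is the *universal group* of $\Gamma$ if it is generated by the support of $\Gamma$ and every grading with the same components is induced from $\Gamma$.

Put $N=n+1\ge3$. Then $P=P(n)$ consists of the matrices
$$
(x,b,c):=\begin{pmatrix}x&b\\ c&-x^{\top}\end{pmatrix},\qquad x\in\mathfrak{sl}_N,\quad b=b^\top,\quad c=-c^\top,
$$
with the supercommutator as product. The block $x$ is even, and $b,c$ are odd.

### Pauli matrices

Let $\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\tau=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $t=(i_1,j_1,\dots,i_\ell,j_\ell)$ in $T_\ell=\mathbb Z_2^{2\ell}$, put
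$$X_t=\sigma^{i_1}\tau^{j_1}\otimes\dots\otimes\sigma^{i_\ell}\tau^{j_\ell}.$$
These matrices form a basis of $M_{2^\ell}(F)$. Writing $T_\ell$ multiplicatively, we have
$$
X_sX_t=\pm X_{st},\qquad X_sX_t=\beta_\ell(s,t)X_tX_s,\qquad X_t^\top=X_t^{-1}=\pm X_t, \tag{1}
$$
where $\beta_\ell$ is a nondegenerate alternating bicharacter with values $\pm1$.

Let $T\subseteq G$ be a finite elementary $2$-subgroup with a nondegenerate alternating bicharacter $\beta$. A symplectic basis identifies $(T,\beta)$ with some $(T_\ell,\beta_\ell)$. Fix one such identification for each pair $(T,\beta)$. This defines $X_t$ for $t\in T$ and is, up to signs, a "standard realization" in the sense of [DHK].

### The gradings

Suppose $N=2^\ell k$. Let $\gamma=(g_1,\dots,g_k)\in G^k$ and $g_0\in G$. Give $E_{ij}\otimes X_t$ the degree
$$
g_ig_j^{-1}t\ \text{ in the block }x,\qquad g_0^{-1}g_ig_jt\ \text{ in the block }b,\qquad g_0g_i^{-1}g_j^{-1}t\ \text{ in the block }c. \tag{2}
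$$
With the degree $g_i^{-1}g_jt$ in the fourth block, this grades the algebra $M_{2N}(F)$. The equations defining $P$ are homogeneous by (1), so we obtain a grading $\Gamma(T,\beta,\gamma,g_0)$ on $P$. Write $\Xi(\gamma)$ for the multiset $\{g_1T,\dots,g_kT\}$ in $G/T$.

For independent variables $z_1,\dots,z_k$, put
$$\Gamma_\ell=\Gamma(T_\ell,\beta_\ell,(z_1,\dots,z_k),1).$$
Its degrees lie in
$$
U_\ell=T_\ell\times\{\text{Laurent monomials in the }z_i\text{ of even total degree}\}\cong\mathbb Z_2^{2\ell}\times\mathbb Z^k.
$$
Its support generates $U_\ell$, since $x=1\otimes X_t$ has degree $t$ for $t\neq1$, and $b=(E_{ij}+E_{ji})\otimes1$ has degree $z_iz_j$. (In [DHK], $g_0$ is one more variable $z_0$. Setting $z_0=1$ is injective on the group generated by the support, so it only relabels the components.)

**Theorem** ([DHK]). *Let $n\ge 2$ and let $G$ be an abelian group.*

1. *Every $G$-grading on $P(n)$ is isomorphic to some $\Gamma(T,\beta,\gamma,g_0)$.*
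2. *The gradings $\Gamma(T,\beta,\gamma,g_0)$ and $\Gamma(T',\beta',\gamma',g_0')$ are isomorphic if and only if $T=T'$, $\beta=\beta'$, and there is $g\in G$ with $g_0'=g^2g_0$ and $\Xi(\gamma')=g\,\Xi(\gamma)$.*
3. *For each $\ell$ with $2^\ell\mid n+1$, the grading $\Gamma_\ell$ is fine and has universal group $U_\ell$. Every fine grading on $P(n)$ is equivalent to exactly one $\Gamma_\ell$.*

## 2. Earlier proofs and what is new

I know of two earlier proofs.

- The original proof [DHK] extends the grading to $M(n+1,n+1)$ and decides which gradings there restrict to $P(n)$. It imports from [EK] the graded Wedderburn theorem, the classification of graded division algebras, the isomorphism theorem for graded matrix algebras, and the description of their fine gradings. It also uses graded Morita algebras, duals of graded modules, and uniqueness of gradings on simple modules.
- Hornhardt and Kochetov [HK] obtain the classification up to isomorphism within a uniform treatment of the classical series. It rests on their classification of graded associative superalgebras with superinvolution.

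The contribution of this paper is the proof in Sections 3–4, which needs none of these tools. We work directly in $\operatorname{Aut}P=GL_N/\{\pm1\}$. Commuting automorphisms lift to matrices that commute up to sign, so the squares of these matrices commute with all of them. This observation gives both the normal form and the fine gradings. The isomorphism problem reduces to one matrix equation, (4) below.

Two ingredients have earlier sources. The automorphism group is due to Serganova [S], and our proof of Lemma 1 condenses the one in [DHK]. Splitting off Pauli tensor factors is a classical device, used for abelian subgroups of $PGL_N(\mathbb C)$ in [HPP] and of $PU(N)$ in [Y].

Besides linear algebra, we use only the following textbook facts.

**(a)** Every automorphism of $\mathfrak{sl}_N$ is $x\mapsto axa^{-1}$ or $x\mapsto-ax^\top a^{-1}$ with $a\in GL_N$ [J, Ch. IX]. The $\mathfrak{sl}_N$-modules $S^2F^N$ and $\Lambda^2(F^N)^*$ are irreducible.

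**(b)** Let $\widehat G=\operatorname{Hom}(G,F^\times)$. Characters separate the points of any abelian group, and characters of a subgroup extend to the whole group. This holds because $F^\times$ is divisible and has roots of unity of all orders.

As usual, a $G$-grading gives an action of $\widehat G$ by automorphisms, in which $\chi$ multiplies the component of degree $g$ by $\chi(g)$. By (b), the common eigenvectors are exactly the nonzero homogeneous elements. Also by (b), an automorphism is an isomorphism between two $G$-gradings exactly when it intertwines the two actions. We treat $\widehat G$ only as an abstract group, and write $\operatorname{ev}_g$ for the function $\chi\mapsto\chi(g)$.

## 3. Three lemmas

For $a\in GL_N$, let $[a]$ be conjugation of $P$ by $\operatorname{diag}(a,a^{-\top})$:
$$[a](x,b,c)=(axa^{-1},\ aba^\top,\ a^{-\top}ca^{-1}).$$

**Lemma 1.** *The homomorphism $a\mapsto[a]$ maps $GL_N$ onto $\operatorname{Aut}P$, with kernel $\{\pm1\}$. If $[a]$ is diagonalizable, so is $a$.*

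*Proof.* Let $\varphi\in\operatorname{Aut}P$. The odd part of $P$ is the sum of the $b$-block $B$ and the $c$-block $C$. These are irreducible $\mathfrak{sl}_N$-modules of different dimensions, so $\varphi$ preserves each. After composing with some $[a]$, we may assume by (a) that $\varphi$ acts on $\mathfrak{sl}_N$ as $x\mapsto x$ or as $x\mapsto-x^\top$.

In the second case, $h=\operatorname{diag}(1,\dots,1,1-N)$ and $-h$ would have the same spectrum on $B$. The spectrum of $h$ is $\{2,\,2-N,\,2-2N\}$, so this is impossible for $N\ge3$.

In the first case, Schur's lemma shows that $\varphi$ acts on $B$ and $C$ by scalars. These are mutually inverse because $[B,C]\ne0$. Writing them as $\mu^2,\mu^{-2}$, we get $\varphi=[\mu1]$.

If $[a]$ is the identity, then $a$ is scalar by its action on $\mathfrak{sl}_N$, and $a^2=1$ by its action on $B$.

Finally, if $[a]$ is diagonalizable, then $M_N(F)$ is spanned by matrices $x$ with $axa^{-1}\in Fx$. Fix an eigenvector $v$ of $a$. The vectors $xv$ span $F^N$, and each is zero or an eigenvector of $a$. ∎

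For $N=2^\ell k$, consider the group
$$Q_\ell=\{d\otimes X_s:\ d=\operatorname{diag}(d_1,\dots,d_k)\in GL_k,\ s\in T_\ell\}.$$
It has a projection $d\otimes X_s\mapsto s$ to $T_\ell$.

**Lemma 2.** *Let $H\subseteq GL_N$ be a group of diagonalizable matrices, any two of which commute or anticommute. Then some conjugate of $H$ lies in some $Q_\ell$ and projects onto $T_\ell$.*

*Proof.* We use induction on $N\geq 1$. If $H$ is commutative, diagonalize it and take $\ell=0$.

Otherwise choose anticommuting $a_1,a_2\in H$. By interpolation there is a polynomial $r_i$ in $a_i^2$ with $r_i^2=a_i^2$. Since $a_i^2$ commutes with $H$, so does $r_i$. Thus $e_i=a_ir_i^{-1}$, for $i=1,2$, are anticommuting involutions that commute with each element of $H$ up to sign. As $e_2$ interchanges the two eigenspaces of $e_1$, in a suitable basis
$$e_1=1\otimes\sigma,\qquad e_2=1\otimes\tau.$$

The basis $1,\sigma,\tau,\sigma\tau$ of $M_2(F)$ has four different patterns of commutation signs with $\sigma,\tau$. Hence every $h\in H$ has the form $h'\otimes\sigma^i\tau^j$. The matrices $\pm h'$ form a group $H'\subseteq GL_{N/2}$ whose elements commute up to sign. They are diagonalizable, because they are invertible and $h'^2\otimes1=\pm h^2$. By induction we may assume that $H'$ lies in $Q_{\ell-1}$ and projects onto $T_{\ell-1}$. Then $H\subseteq Q_\ell$.

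We have $r_i=a_i'\otimes1$, so $a_i'$ is central in $H'$. Its image in $T_{\ell-1}$ is therefore trivial, by nondegeneracy. So the images of $a_1,a_2$ generate the last factor of $T_\ell=T_{\ell-1}\times T_1$, and $H$ projects onto $T_\ell$. ∎

For $q=d\otimes X_s\in Q_\ell$, the relations (1) show that $[q]$ multiplies $E_{ij}\otimes X_t$ in the blocks $x,b,c$ respectively by
$$
d_id_j^{-1}\beta_\ell(s,t),\qquad d_id_j\beta_\ell(s,t),\qquad d_i^{-1}d_j^{-1}\beta_\ell(s,t). \tag{3}
$$
For $u=t\,z_1^{m_1}\cdots z_k^{m_k}\in U_\ell$, put $u(q)=\beta_\ell(s,t)\,d_1^{m_1}\cdots d_k^{m_k}$. Then (3) says that $[q]$ acts by the scalar $u(q)$ on the component of $\Gamma_\ell$ of degree $u$.

**Lemma 3.** *Let $\Delta$ be a $G$-grading on $P$ for which each $\chi\in\widehat G$ acts as $[q_\chi]$ with $q_\chi\in Q_\ell$. Then $\Delta$ is induced from $\Gamma_\ell$ by a homomorphism $\alpha:U_\ell\to G$ satisfying $\chi(\alpha(u))=u(q_\chi)$.*

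*Proof.* Put $f_u(\chi)=u(q_\chi)$, so that $f_{uv}=f_uf_v$. A nonzero element of $\Gamma_\ell$-degree $u$ is a common eigenvector of $\widehat G$. It is therefore $\Delta$-homogeneous, of some degree $g$, and $f_u=\operatorname{ev}_g$. Such degrees $u$ generate $U_\ell$. Hence every $f_u$ equals $\operatorname{ev}_{\alpha(u)}$ for a unique $\alpha(u)\in G$, and $\alpha$ is the required homomorphism. ∎

## 4. Proof of the theorem

### Part 1: existence

Given a $G$-grading, let $H\subseteq GL_N$ be the preimage of the image of $\widehat G$ in $\operatorname{Aut}P$. By Lemma 1, $H$ satisfies the hypothesis of Lemma 2. Passing to an isomorphic grading, we may assume that $H$ lies in $Q_\ell$ and projects onto $T_\ell$. By Lemma 3, the grading is induced from $\Gamma_\ell$ by some $\alpha:U_\ell\to G$.

If $t\in T_\ell$ and $\alpha(t)=1$, then $\beta_\ell(s,t)=1$ for all $s\in T_\ell$, so $t=1$. Thus $\alpha$ identifies $(T_\ell,\beta_\ell)$ with a pair $(T,\beta)$ in $G$.

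We can arrange that this is the identification fixed in Section 1. Let $\theta$ be any isometry of $(T_\ell,\beta_\ell)$. The algebra $M_2(F)^{\otimes\ell}$ is presented by the $X_t$, for $t$ in the standard basis, subject to $X_t^2=1$ and their commutation relations. Suitable scalar multiples of the $X_{\theta(t)}$ satisfy the same relations. Since automorphisms of a matrix algebra are inner, some $w$ satisfies $wX_tw^{-1}\in F^\times X_{\theta(t)}$ for all $t$. Conjugation by $1\otimes w$ preserves $Q_\ell$ and replaces $\alpha|_{T_\ell}$ by $\alpha|_{T_\ell}\circ\theta^{-1}$. A suitable $\theta$ therefore gives the fixed identification.

Now put $g_i=\alpha(z_iz_1^{-1})$ and $g_0=\alpha(z_1^{-2})$. Then $\alpha$ sends the degrees of $\Gamma_\ell$ to the degrees (2), so the grading is $\Gamma(T,\beta,\gamma,g_0)$.

### Part 2: isomorphism

For $\chi\in\widehat G$, define $t_\chi\in T$ by $\beta(\cdot,t_\chi)=\chi|_T$. The homomorphism $\chi\mapsto t_\chi$ is onto, with kernel $T^\perp=\{\chi:\chi|_T=1\}$. Put
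$$R(\chi)=\operatorname{diag}(\chi(g_1),\dots,\chi(g_k))\otimes X_{t_\chi}.$$
By (2) and (3), the character $\chi$ acts for the grading $\Gamma(T,\beta,\gamma,g_0)$ as $[\mu R(\chi)]$, where $\mu^2=\chi(g_0)^{-1}$. Define $t'_\chi$ and $R'$ likewise for the second grading. By Lemma 1, the gradings are isomorphic if and only if there are $a\in GL_N$ and a function $\lambda:\widehat G\to F^\times$ with
$$
R'(\chi)=\lambda(\chi)\,aR(\chi)a^{-1},\qquad \lambda(\chi)^2=\chi(g_0'g_0^{-1})\qquad\text{for all }\chi. \tag{4}
$$

*Sufficiency.* Assume the conditions of the theorem. Permuting $\gamma$ conjugates $R$ by a permutation matrix, so we may assume $g_i'=gg_it_i$ with $t_i\in T$. Then (4) holds with $a=\operatorname{diag}(X_{t_1},\dots,X_{t_k})$ and $\lambda=\operatorname{ev}_g$.

*Necessity.* Assume (4). The group commutator of $R(\psi)$ and $R(\chi)$ is the scalar $\beta(t_\psi,t_\chi)=\chi(t_\psi)$. It is unchanged by conjugation and rescaling. So $\chi(t_\psi)=\chi(t'_\psi)$ for all $\chi,\psi$, and hence $t_\psi=t'_\psi$. This gives $T=T'$ and $\beta=\beta'$.

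The sign in $R(\chi)R(\psi)=\pm R(\chi\psi)$ is now the same for $R$ and $R'$. Therefore $\lambda$ is a homomorphism.

On $T^\perp$, $R$ is the diagonal representation with characters $\operatorname{ev}_{g_1},\dots,\operatorname{ev}_{g_k}$, each repeated $2^\ell$ times, and similarly for $R'$. So (4) gives an equality of multisets
$$
\{\operatorname{ev}_{g_i'}\}_{i=1}^k=\{\lambda\operatorname{ev}_{g_i}\}_{i=1}^k\qquad\text{on }T^\perp. \tag{5}
$$
In particular, $\lambda$ agrees on $T^\perp$ with $\operatorname{ev}_h$ for some $h\in G$. Then $\lambda/\operatorname{ev}_h$ is a character of the finite group $\widehat G/T^\perp=\widehat T$, so it equals $\operatorname{ev}_t$ for some $t\in T$. Thus $\lambda=\operatorname{ev}_g$ with $g=ht$.

The second equation in (4) now says $g_0'=g^2g_0$. Since $T^\perp$ separates the points of $G/T$, equation (5) says $\Xi(\gamma')=g\,\Xi(\gamma)$.

### Part 3: fine gradings

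We first show that if $[a]$ commutes with $[Q_\ell]$, then $a\in Q_\ell$. The matrix $a$ commutes with each element of $Q_\ell$ up to sign. It therefore commutes with their squares, which include all invertible diagonal matrices $d\otimes1$. Hence $a=\sum_s d^{(s)}\otimes X_s$ with each $d^{(s)}$ diagonal. Since $a$ commutes up to sign with every $1\otimes X_t$, and $\beta_\ell$ is nondegenerate, only one term is nonzero.

Now let $\Delta$ be a refinement of $\Gamma_\ell$, proper or not. The characters of its grading group preserve the components of $\Gamma_\ell$, so they commute with $[Q_\ell]$. They therefore act by elements of $[Q_\ell]$. By Lemma 3, $\Delta$ is induced from $\Gamma_\ell$. This proves both that $\Gamma_\ell$ is fine and that $U_\ell$ is its universal group.

The proof of Part 1 shows that every grading is isomorphic to a coarsening of some $\Gamma_\ell$. A fine grading is then equivalent to that $\Gamma_\ell$. The index $\ell$ is unique, because the torsion subgroup of the universal group $U_\ell$ has order $4^\ell$. ∎

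## Appendix. The matrix superalgebras

On the way to $P(n)$, the paper [DHK] also classifies the gradings on the associative superalgebra $M(m,n)=\operatorname{End}(F^{m|n})$, $m,n\ge1$. The proof above does not need this. We prove it for completeness, in any characteristic. The method here is the standard one [BK, EK, DHK], and I claim only a shorter presentation. We do not revisit the corollary on $A(m,n)$ drawn in [DHK].

A *symplectic pair* $(T,\beta)$ is a finite abelian group with a nondegenerate alternating bicharacter. We use the standard fact that these pairs are, up to isometry, the groups $A\times\widehat A$ with their natural alternating bicharacter, where $A$ is finite abelian and $\operatorname{char}F\nmid|A|$ [EK, §2.2].

For each such pair there is a $T$-graded algebra $D$ with basis $X_t$ such that $X_sX_t\in F^\times X_{st}$ and $X_sX_t=\beta(s,t)X_tX_s$. Translations and multiplications by characters, acting on functions on $A$, realize it as $M_{|A|}(F)$.

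The algebra $D$ is unique up to graded isomorphism. Indeed, take generators $t$ of the factors in a cyclic decomposition of $T$, and rescale so that $X_t^{\operatorname{ord}t}=1$. These equations and the commutation relations present $D$.

If $T$ is a subgroup of an abelian group $K$ and $\gamma\in K^k$, let $M(T,\beta,\gamma)$ be $M_k(F)\otimes D$ with $\deg(E_{ij}\otimes X_t)=g_ig_j^{-1}t$.

**A.1. Matrix algebras.** *Every $K$-graded matrix algebra $R$ is isomorphic to some $M(T,\beta,\gamma)$. Complete invariants are $T$, $\beta$, and $\Xi(\gamma)$ up to translation.*

*Proof.* Let $I$ be a minimal nonzero graded right ideal, and let $I^{[g]}$ be $I$ with all degrees multiplied by $g$. The module $R=RI$ is a sum of modules $rI$ with $r$ homogeneous. Each is zero or isomorphic to a shift of $I$. Hence $R\cong\bigoplus_i I^{[g_i]}$.

By Schur's lemma, the nonzero homogeneous elements of $D=\operatorname{End}_R(I)$ are invertible. So its support $T$ is a group, its components are one-dimensional, and their commutation defines an alternating bicharacter $\beta$. Now $R=\operatorname{End}_R(R)\cong M_k(F)\otimes D$, with the stated degrees. The bicharacter is nondegenerate because $R$ has centre $F$.

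For $R=M(T,\beta,\gamma)$, the rows give such a decomposition with the given parameters. By Jordan–Hölder, $I$ is unique up to shift, and a shift does not change $D$. Moreover, $I^{[g]}\cong I^{[h]}$ exactly when $gT=hT$. So the listed data are invariants.

They are complete. Translating $\gamma$ changes nothing. Permuting its entries, or multiplying them by elements $t_i\in T$, amounts to conjugation by a permutation matrix or by $\operatorname{diag}(X_{t_i})$. ∎

Now take $K=G\times\mathbb Z_2$, with parity map $p:K\to\mathbb Z_2$ and $G=\ker p$. A $G$-graded superalgebra is the same as a $K$-graded algebra.

**A.2. Gradings up to isomorphism.** *The $G$-gradings on $M(m,n)$ are, up to isomorphism, the following $M(T,\beta,\gamma)$.*

- *Even: $T\subseteq G$, and $\gamma$ consists of a tuple $\gamma_0$ in $G$ taken with parity $0$ and a tuple $\gamma_1$ in $G$ taken with parity $1$. Their lengths are $m/\sqrt{|T|}$ and $n/\sqrt{|T|}$. Complete invariants are $T$, $\beta$, and the pair $(\Xi(\gamma_0),\Xi(\gamma_1))$ up to a common translation by $G$ and, if $m=n$, interchange.*
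- *Odd: $T\not\subseteq G$, $\operatorname{char}F\neq2$, $m=n$, and $\gamma$ is a tuple in $G$ of length $2n/\sqrt{|T|}$. Complete invariants are $T$, $\beta$, and $\Xi(\gamma)$ up to translation by $G$.*

*Proof.* Apply A.1. If $T\subseteq G$ and $\gamma$ has $k_0$ even and $k_1$ odd entries, the superalgebra is $M(k_0\sqrt{|T|},k_1\sqrt{|T|})$. An odd translation interchanges the two parts of $\gamma$. This gives the even case.

Otherwise $|T|$ is even, so $\operatorname{char}F\ne2$. There is a unique $t_0\in T$ with $\beta(t_0,t)=(-1)^{p(t)}$ for all $t\in T$. It has order $2$ and lies in $G$. Multiplying by odd elements of $T$, we may take the entries of $\gamma$, and any translating element, in $G$.

Scale $X_{t_0}$ to have square $1$. The parity automorphism is conjugation by $1\otimes X_{t_0}$. The two eigenspaces of this matrix are interchanged by any odd $1\otimes X_t$, so $m=n$. ∎

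The odd pairs $(T,\beta)$ can be described inside $G$. The restriction $\beta^+$ of $\beta$ to $T^+=T\cap G$ has radical $\langle t_0\rangle$, so it amounts to a symplectic pair in $G/\langle t_0\rangle$.

Conversely, let $\operatorname{char}F\ne 2$. Fix $t_0\in G$ of order $2$ and a finite subgroup $T^+\subseteq G$ with an alternating bicharacter $\beta^+$ of radical $\langle t_0\rangle$. Fix also a character $\chi$ of $T^+$ with $\chi(t_0)=-1$. There is a unique $a\in T^+$ with
$$\beta^+(a,\cdot)=\chi^2,\qquad\chi(a)=1, \tag{6}$$
since the first equation determines $a$ modulo $t_0$ and forces $\chi(a)=\pm1$.

**A.3. Odd pairs in terms of $G$.** *The odd pairs $(T,\beta)$ with even part $(T^+,\beta^+)$ correspond bijectively to the solutions $u\in G$ of $u^2=a$, taken modulo $\langle t_0\rangle$.*

*Proof.* Given $(T,\beta)$, exactly two elements $v\in T$ satisfy $\beta(v,\cdot)|_{T^+}=\chi$. They differ by $t_0$, and they are odd since $\chi(t_0)=-1$. Write $v=(u,\bar1)$. Then $u^2=v^2$ satisfies (6), so $u^2=a$.

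Given $u$, put $v=(u,\bar1)$. We are forced to take $T=T^+\cup vT^+$ and
$$\beta(sv^i,tv^j)=\beta^+(s,t)\chi(t)^i\chi(s)^{-j}\qquad(s,t\in T^+).$$
By (6), this respects the only new relation, $v^2=a$. An element of the radical is even, as we see by pairing it with $t_0$. It therefore lies in $\langle t_0\rangle$, and pairing with $v$ shows that it is trivial. ∎

For fine gradings, take $T=A\times\widehat A$ with $\operatorname{char}F\nmid|A|$. Consider $M(T,\beta,(1,z_2,\dots,z_k))$, where $k=(m+n)/|A|$. It is graded by $U=T\times\mathbb Z^{k-1}$, with free generators $z_2,\dots,z_k$. Define a parity on $U$ in one of two ways.

- *Even model.* Here $|A|$ divides $m$ and $n$. The group $T$ and the first $m/|A|$ entries of the tuple are even, and the other entries are odd.
- *Odd model.* Here $m=n$, and $|A|$ is an even divisor of $2n$. All $z_i$ are even, and the parity on $T$ is given by $\beta(t_0,\cdot)$ for some $t_0\in T$ of order $2$.

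**A.4. Fine gradings.** *Each model is fine, with universal group $U$, and every fine grading on $M(m,n)$ is equivalent to a model. Even and odd models are inequivalent. Even models are classified up to equivalence by the isomorphism class of $A$. Odd models are classified by that class and the orbit of $t_0$ under $\operatorname{Aut}(T,\beta)$.*

*Proof.* In any refinement of a model, all $E_{ij}\otimes X_t$ remain homogeneous. Indeed, if $k=1$ or $i\ne j$ they span components, and the others are products of these. Put $\alpha(t)=\deg(E_{11}\otimes X_t)$ and $h_i=\deg(E_{i1}\otimes1)$ in the refinement. Then $\alpha$ is a homomorphism and
$$\deg(E_{ij}\otimes X_t)=h_i\alpha(t)h_j^{-1}.$$
So the refinement is induced by a homomorphism from $U$. This proves fineness and universality. By A.2 every grading is isomorphic to a coarsening of a model, so every fine grading is equivalent to one.

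An equivalence of models induces a parity-preserving isomorphism of their universal groups. By A.1, this restricts to an isometry $T\to T'$. Conversely, a parity-preserving isometry $T\to T'$ gives an equivalence $D\to D'$ by the uniqueness of $D$, and hence an equivalence of the models. Finally, $T\cong A\times A$ determines $A$ up to isomorphism, and in the odd case an isometry preserves parity exactly when it sends $t_0$ to $t_0'$. ∎

## References

[BK] Yu. Bahturin, M. Kochetov, *Classification of group gradings on simple Lie algebras of types A, B, C and D*, J. Algebra 324 (2010), 2971–2989.

[DHK] H. S. Dos Santos, C. De Naday Hornhardt, M. Kochetov, *Group gradings on the superalgebras $M(m,n)$, $A(m,n)$ and $P(n)$*, arXiv:1707.03932.

[EK] A. Elduque, M. Kochetov, *Gradings on Simple Lie Algebras*, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

[HK] C. De Naday Hornhardt, M. Kochetov, *Group gradings on classical Lie superalgebras*, Rev. Mat. Iberoam. 42 (2026), 1827–1890; arXiv:2506.23037.

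[HPP] M. Havlíček, J. Patera, E. Pelantová, *On Lie gradings II*, Linear Algebra Appl. 277 (1998), 97–125.

[J] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[S] V. Serganova, *Automorphisms of simple Lie superalgebras*, Math. USSR-Izv. 24 (1985), 539–551.

[Y] J. Yu, *Maximal abelian subgroups of compact matrix groups*, arXiv:1403.2675.
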